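# The Cauchy problem for the Einstein equation in a Finsler spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Finslerian version of the theorem of Choquet-Bruhat and Geroch. In even dimension $n=2k\ge4$, the equation $\mathrm{Ric}=\lambda L$ splits into a closed equation for the $(k-1)$-jet of $L$ along the lightcone and an evolution equation for the rest of $L$. We show that the latter is well posed for arbitrary smooth data, with no constraints. In particular, every vacuum solution of general relativity has non-Berwald vacuum deformations, smooth up to the lightcone and parametrized by two free functions.

## 1. Introduction

Our aim in this paper is to solve the vacuum equation of a *Finsler spacetime* from initial data. In general relativity, Penrose's singularity theorem [17] is a prediction because of a second theorem, due to Choquet-Bruhat and Geroch [8, 4], by which initial data determine a maximal globally hyperbolic spacetime. Aazami and Javaloyes [1] carried the first theorem over to Finsler spacetimes, and the other classical singularity theorems have followed [15, 14]. As far as we know, the second has had no Finslerian counterpart. Without one, it is not even clear that the Finslerian singularity theorems apply to many vacuum spacetimes.

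Which vacuum equation should one solve? The curvature that enters the singularity theorems is the scalar Ricci curvature, and Rutz [20] proposed its vanishing as the field equation. Allowing a cosmological constant, we consider the *Einstein equation*
$$\mathrm{Ric}=\lambda L,\qquad \lambda\in\mathbb R. \tag{1.1}$$
The variational equation of Pfeifer and Wohlfarth [19, 11] is in general a different one, although it reduces to $\mathrm{Ric}=0$ for weakly Landsberg metrics that are smooth up to the lightcone [13, 18]. The known solutions of either equation come from special ansätze or from perturbation theory (see [10, 21, 22]). In the Berwald class there is even rigidity: a spherically symmetric Ricci-flat Berwald spacetime is flat or Schwarzschild [23].

In four dimensions the simplest form of our result is the following. Let $G$ be a globally hyperbolic vacuum metric, regarded as a quadratic form on the tangent bundle, and look for solutions
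$$L=G+G^2W,$$
with $W$ smooth on the closed future cone. Then $W$ and its normal derivative can be prescribed *arbitrarily* on a Cauchy hypersurface, provided only that $L$ is a Lorentz-Finsler metric there. These data determine a unique maximal solution, which depends continuously on them and obeys the usual domain of dependence property. No symmetry, smallness or analyticity is assumed. More generally, $G$ may be replaced by any Finslerian solution, or by any metric that solves (1.1) to first order along the lightcone, and this condition is also necessary (Theorem 7.3). As applications, we show that Birkhoff's theorem fails for smooth Finsler metrics, and that vacuum singularities can form although the lightcones are those of a flat spacetime.

There are three difficulties. The first is that (1.1) is a fourth-order equation on the tangent bundle which is neither hyperbolic nor elliptic. We deal with this by writing each variation of the Hamiltonian as the derivative of a potential along the geodesic flow. The linearized equation then becomes a third-order transport equation for a fibrewise Laplacian of the potential (Proposition 3.1). The computation uses the description of curvature by Jacobi curves [7, 2].

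The second difficulty is that this Laplacian degenerates at the lightcone. On functions vanishing to order $n/2$, however, it turns out to be the radial part of an invertible elliptic operator on the sphere $S^{2n}$ (Lemma 4.1). Removing a degeneracy by adding dimensions is a classical device [24], and the exponent $n/2$ is familiar from the ambient metric [6].

The third difficulty is that the inverse of the linearization loses derivatives, and is an exact inverse only at solutions. Hamilton's implicit function theorem with quadratic error [9] is suited to this situation.

Section 2 fixes the setting. In Section 3 we compute the variation of the Ricci curvature, and in Section 4 we study the fibrewise Laplacian. The linearized equation is solved in Section 5 and the local nonlinear problem in Section 6. Section 7 contains the main theorem and its consequences.

## 2. Preliminaries on Finsler spacetimes

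Throughout, $M$ is a connected manifold of dimension $n=2k\ge4$. We use the smooth notion of Finsler spacetime of [12, 21], which is a special case of that in [1].

**Definition 2.1.** Let $\hat A\subset TM\setminus\mathbf 0$ be a smooth bundle of closed, salient, convex cones, with interior $A$ and smooth boundary $\mathcal C$. A *Lorentz-Finsler metric* is a function $L\colon\hat A\to[0,\infty)$ such that

1. $L$ is smooth up to $\mathcal C$, is positively homogeneous of degree 2, and vanishes exactly on $\mathcal C$;
2. the fundamental tensor $g_v=\frac12\mathrm{Hess}_vL$ has signature $(+,-,\dots,-)$ at every $v\in\hat A$.

The pair $(M,L)$ is a *Finsler spacetime*.

We write $f=O(L^j)$ when $f/L^j$ extends smoothly to $\hat A$, and use the same notation for other defining functions.

The Legendre map $v\mapsto p=g_v(v,\cdot)$ is a diffeomorphism onto the bundle $\hat A^*$ of nonzero covectors that are nonnegative on $\hat A$ (see [21]). It carries $L/2$ to the *Hamiltonian* $H$. This function has properties 1 and 2 on $\hat A^*$, and it determines $L$ by the same construction. In coordinates,
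$$y^i:=H_{p_i},\qquad H_{p_ip_j}=g^{ij},\qquad g_{ij}y^j=p_i,\qquad g_{ij}y^iy^j=2H .$$
The Hamiltonian vector field of a function $U$ is $Y_U=U_{p_i}\partial_{x^i}-U_{x^i}\partial_{p_i}$, and $X=Y_H$ generates the geodesic flow. Thus $Y_UH=-XU$, and $X$ is tangent to $\partial\hat A^*$.

A prime denotes the covariant derivative along a geodesic, so that $g'=0$ and $y'=0$. Jacobi fields satisfy $J''+RJ=0$, and $\mathrm{Ric}=\operatorname{tr}R$. The tensors $R_{ij}=g_{il}R^l_j$ and $R'_{ij}$ are symmetric, and
$$R_{ij}y^j=R'_{ij}y^j=0,\qquad \operatorname{tr}R'=X\mathrm{Ric}. \tag{2.1}$$
We put $E=\mathrm{Ric}-2\lambda H=\mathrm{Ric}-\lambda L$, and call $L$ (or $H$) a *solution* if $E=0$. In coordinates, every term of $\mathrm{Ric}$ contains exactly two $x$-derivatives in total. Hence, for all real $\varepsilon$,
$$\mathrm{Ric}\big(H(x_0+\varepsilon\,\cdot\,,\cdot)\big)(x,p)=\varepsilon^2\,\mathrm{Ric}(H)(x_0+\varepsilon x,p). \tag{2.2}$$

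**Definition 2.2.** Given $L_0$, let $\mathcal F(L_0)$ be the class of Lorentz-Finsler metrics $L$, on open subsets of $M$, that have the same cones as $L_0$ and satisfy $L-L_0=O(L_0^k)$. *Cauchy data* on a spacelike hypersurface $\Sigma$ are the 1-jet along $\Sigma$ of such a metric.

Write $L=L_0+L_0^kW$. Cauchy data then amount to two smooth functions on $\hat A|_\Sigma$, homogeneous of degree $2-n$: the value $W_0$ of $W$ and a transverse derivative $W_1$. They are arbitrary, apart from the open condition that $L_0+L_0^kW_0$ satisfy Definition 2.1 over $\Sigma$.

**Lemma 2.3.** *If $L$ and $L_0$ have the same cones, then $L-L_0=O(L_0^k)$ if and only if $H-H_0=O(H_0^k)$.*

*Proof.* Suppose $L-L_0=O(L_0^k)$, and put $L_s=L_0+s(L-L_0)$. At $v\in\mathcal C$, the fundamental tensor of $L_s$ differs from that of $L_0$ by a multiple of $p\otimes p$. Since $v$ is lightlike, the two have the same determinant. So near $\mathcal C$ each $L_s$ has a Legendre map $\ell_s$ and a Hamiltonian $H_s$, and all the $\ell_s$ agree on $\mathcal C$. Now $\partial_sH_s=-\frac12(L-L_0)\circ\ell_s^{-1}$ vanishes to order $k$ on $\partial\hat A^*$, and we integrate in $s$. The converse is symmetric. ∎

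The Legendre transform takes 1-jets along $\Sigma$ to 1-jets along $\Sigma$. We may therefore pose the Cauchy problem for $H$ instead of $L$.

## 3. Jacobi fields and the variation of the Ricci curvature

For a symmetric tensor $T$ we write $T{:}U=T_{ij}U_{p_ip_j}$, and we set $\Box U=g{:}U$. Observe that $\Box$ differentiates only along the fibres.

**Proposition 3.1.** *If $U$ is homogeneous of degree 1, then*
$$DE(H)(-XU)=\mathcal LU+Y_UE,\qquad \mathcal LU:=-\tfrac12X^3\Box U-2X(R{:}U)+R'{:}U. \tag{3.1}$$

*Proof.* We first recall how to read $\mathrm{Ric}$ from the linearized flow. Let $\mathcal J$ be the $2n$-dimensional space of flow-invariant vector fields along an orbit of $X$. Let $Q(s)\colon\mathcal J\to\mathbb R^n$ be linear maps such that $(Q,Q')$ is invertible. Then $Q''+PQ'+NQ=0$ for unique matrices $P$ and $N$. Multiplying $Q$ on the left by an invertible matrix function changes $N-\frac12P'-\frac14P^2$ by a conjugation. Its trace therefore depends only on the curve of subspaces $\ker Q(s)$.

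Identify $\mathcal J$ with the space of Jacobi fields, written in a parallel frame. For $Q=J$, the kernel is the vertical space, transported by the flow, and the trace is $\mathrm{Ric}$.

The assertion is local, so we may extend $H$ and $U$ across the boundary. Let $\phi_\varepsilon$ be the flow of $Y_U$, and let $H_\varepsilon=H\circ\phi_\varepsilon$. This is homogeneous of degree 2, and $\partial_\varepsilon H_\varepsilon|_{\varepsilon=0}=-XU$. The map $\phi_\varepsilon$ carries the flow of $H_\varepsilon$ to that of $H$, and the vertical distribution $V$ to $d\phi_\varepsilon(V)$. Hence $\mathrm{Ric}(H_\varepsilon)\circ\phi_\varepsilon^{-1}$ is the trace associated with $X$ and $d\phi_\varepsilon(V)$.

Up to $O(\varepsilon^2)$, the distribution $d\phi_\varepsilon(V)$ is given by $\delta x^i=\varepsilon U_{p_ip_j}\delta p_j$. In terms of Jacobi fields this reads $J=\varepsilon\Theta J'$, where $\Theta^i_l=U_{p_ip_j}g_{jl}$. So we take $Q=J-\varepsilon\Theta J'+O(\varepsilon^2)$. Differentiating twice and using $J''=-RJ$, we find
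$$P=\varepsilon\big(\Theta''+[R,\Theta]\big),\qquad N=R-\varepsilon\big(2\Theta'R+\Theta R'\big),$$
up to $O(\varepsilon^2)$. The first variation of the trace is therefore
$$-\tfrac12(\operatorname{tr}\Theta)'''-2\operatorname{tr}(\Theta'R)-\operatorname{tr}(\Theta R')=-\tfrac12(\operatorname{tr}\Theta)'''-2\big(\operatorname{tr}\Theta R\big)'+\operatorname{tr}(\Theta R')=\mathcal LU .$$
Thus $D\mathrm{Ric}(H)(-XU)=\mathcal LU+Y_U\mathrm{Ric}$. Subtracting $2\lambda Y_UH$ gives (3.1). ∎

Now let $U=H^kw$, with $w$ homogeneous of degree $1-n$. Then
$$U_{p_ip_j}=H^kw_{p_ip_j}+kH^{k-1}\big(y^iw_{p_j}+y^jw_{p_i}+g^{ij}w\big)+k(k-1)H^{k-2}y^iy^jw .$$
When we contract with $g_{ij}$, the coefficient of $kH^{k-1}w$ is $2(1-n)+n+2(k-1)=0$. Contracting also with $R$ and $R'$, and using (2.1), we obtain
$$\Box U=H^k\Box w,\qquad T{:}U=H^k\,T{:}w+kH^{k-1}(\operatorname{tr}T)\,w\quad(T=R,\,R'). \tag{3.2}$$
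In particular, if $\mathrm{Ric}=rH$ with $r$ smooth, then
$$\mathcal L(H^kw)=-\tfrac12H^k\mathcal Mw,\qquad \mathcal Mw:=X^3\Box w+4X(B_1w)-2B_0w, \tag{3.3}$$
where $B_1w=R{:}w+krw$ and $B_0w=R'{:}w+k(Xr)w$.

The next result says that the equation $E=O(H^k)$ involves only the $(k-1)$-jet of the metric along the lightcone.

**Proposition 3.2.** *If $H-H_0=O(H_0^k)$, then $E(H)=O(H_0^k)$ if and only if $E(H_0)=O(H_0^k)$.*

*Proof.* We have $Y_{H^kw}=H^kY_w+kH^{k-1}wX$, while $\mathrm{Ric}=E+O(H)$ and $X\mathrm{Ric}=XE$. Substituting (3.2) in (3.1), the terms containing $wXE$ cancel, and
$$DE(H)(-H^kXw)=-2kH^{k-1}(Xw)\,E+O(H^k).$$
Near a lightlike covector, $H_s=H_0+s(H-H_0)$ has nondegenerate Hessian for $s\in[0,1]$, as in Lemma 2.3. Solving a transport equation with zero data on a spacelike hypersurface, we can write $H-H_0=-H_s^kX_sw_s$. Hence $\partial_sE(H_s)=\alpha_sE(H_s)+O(H_0^k)$ with $\alpha_s$ smooth. Integrating this linear equation in $s$ proves the claim. ∎

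## 4. An elliptic operator on the causal cone

Fix a point of $M$ and coordinates $(t,\bar x)$ with $\partial_t\in A$, so that $p_0=p(\partial_t)>0$ on $\hat A^*$. The section $\{p_0=1\}$ of the cone is a smooth convex body. We identify it, by a diffeomorphism, with the closed unit ball $\mathbb B\subset\mathbb R^{n-1}$. Homogeneous functions of any given degree then become functions of $\xi\in\mathbb B$. Put
$$\sigma=1-|\xi|^2,\qquad S=\{(\xi,z)\in\mathbb R^{n-1}\times\mathbb R^{n+2}:|z|^2=\sigma\}=S^{2n}.$$
Call an object on $S$ *invariant* if it is invariant under the orthogonal transformations of $z$. By Whitney's theorem [25], pullback identifies $C^\infty(\mathbb B)$ with the smooth invariant functions on $S$, and the same holds with parameters.

A *lift* of an operator on $\mathbb B$ is an invariant differential operator on $S$, with smooth coefficients, that agrees with it on invariant functions. We write $\mathcal H^j$ for the Sobolev space of order $j$.

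**Lemma 4.1.** *Assume $\mathrm{Ric}=O(H)$, and let $\Box$, $B_0$, $B_1$ act on functions of degree $1-n$.*

1. *Vector fields tangent to $\partial\mathbb B$ lift to vector fields, and $B_0$, $B_1$ have lifts of order at most two.*
2. *$-\Box$ has a second-order lift with positive definite symbol.*
3. *This lift is an isomorphism $\mathcal H^2(S)^{\rm inv}\to\mathcal H^0(S)^{\rm inv}$.*

*Proof.* Away from $z=0$, the sphere $S$ is the product of the open ball with $S^{n+1}$, and every operator lifts trivially. Local lifts can be glued by an invariant partition of unity, so we work near $z=0$. There we use coordinates $(\theta,\sigma)$ on $\mathbb B$ and $(\theta,z)$ on $S$, where $\theta$ parametrizes $\xi/|\xi|$.

The fields $\partial_\theta$ and $\sigma\partial_\sigma$ lift to $\partial_\theta$ and $\frac12z\cdot\partial_z$, which settles the case of vector fields. A second-order operator $P$ with symbol $\mathsf a$ is a polynomial in these fields, with smooth coefficients, as soon as
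$$\mathsf a(d\sigma,\cdot)=O(\sigma),\qquad\mathsf a(d\sigma,d\sigma)=O(\sigma^2),\qquad P\sigma=O(\sigma). \tag{4.1}$$
These conditions do not change if $\sigma$ is replaced by the defining function $\rho=H/p_0^2$.

Let $Pw=T{:}w$ and $e=\partial_t$. For $\psi$ of degree zero we have, at $p_0=1$,
$$\mathsf a(d\rho,d\psi)=T(y-2He,\psi_p),\qquad P\rho=T{:}\big(Hp_0^{-1-n}\big)=\operatorname{tr}T-2(n+1)T(y,e)+O(H).$$
If $T$ is $R$ or $R'$, then $T(y,\cdot)=0$ and $\operatorname{tr}T=O(H)$. So (4.1) holds, which proves part 1.

Now take $T=-g$. Since $g(y,\psi_p)=p\cdot\psi_p=0$ and $g(y,e)=1$, we get
$$\mathsf a(d\rho,\cdot)=O(\rho),\qquad\mathsf a(d\rho,d\rho)=2\rho+O(\rho^2),\qquad P\rho=n+2+O(\rho).$$
With $\beta=\sigma/\rho>0$, this gives $\mathsf a(d\sigma,d\sigma)=2\beta\sigma+O(\sigma^2)$ and $P\sigma=(n+2)\beta+O(\sigma)$. On invariant functions,
$$\Delta_z=4\sigma\partial_\sigma^2+2(n+2)\partial_\sigma .$$
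It follows that $-\Box-\frac\beta2\Delta_z$ satisfies (4.1), and so $-\Box$ has a lift near $z=0$.

The vector $\psi_p$ is $g$-orthogonal to the causal vector $y$. Hence $\mathsf a(d\psi,d\psi)=-g(\psi_p,\psi_p)$ is positive unless $d\psi=0$, or the point lies on $\partial\mathbb B$ and $d\psi$ is a multiple of $d\sigma$. Thus $\mathsf a$ is positive definite in the interior of $\mathbb B$, and in the $\theta$-directions on the boundary. The term $\frac\beta2\Delta_z$ supplies the remaining directions at $z=0$, so the lift is elliptic near $z=0$. Away from $z=0$ we add the Laplacian of $S^{n+1}$ to the trivial lift. Gluing preserves positivity of the symbol, which proves part 2.

For part 3, the lift becomes invertible after subtracting a large constant, and the inverse commutes with the orthogonal group. So the lift is Fredholm of index zero on invariant functions. Let $w$ be in its kernel. Then $w$ is smooth, and $U=H^kw$ satisfies $\Box U=0$ by (3.2). As $U$ has degree 1, in the affine coordinates of $\{p_0=1\}$ this is an elliptic equation in the interior with no lower-order terms. Since $U=0$ on the boundary, the maximum principle gives $U=0$. ∎

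The coefficients of these lifts are obtained from $H$ by differentiation, algebraic operations and division by $\sigma$. The same partition of unity serves for all Hamiltonians close to a given one.

## 5. The linearized equation

We use the language of [9]. A continuous map $P$ between graded Fréchet spaces is *tame* if, locally, $|P(f)|_s\le C_s(1+|f|_{s+d})$ for all $s$ and some fixed $d$. It is *smooth tame* if it is smooth and all its derivatives are tame. We need two theorems of Hamilton.

**(H1)** [9, II.3.1.1] *If a smooth tame family of linear maps is bijective, and the family of inverses is continuous and tame, then the family of inverses is smooth tame.*

**(H2)** [9, III.3.3.1] *Let $\mathcal E(\omega,\nu)$ be a smooth tame map from an open subset of a product of tame spaces to a tame space, with $\mathcal E(\omega_*,\nu_*)=0$. Suppose that there are smooth tame maps $\mathcal V(\omega,\nu)F$, linear in $F$, and $\mathcal Q(\omega,\nu)\{F_1,F_2\}$, bilinear in $F_1,F_2$, such that*
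$$D_\omega\mathcal E\;\mathcal VF=F+\mathcal Q\{\mathcal E,F\}.$$
*Then for $\nu$ near $\nu_*$ the equation $\mathcal E(\omega,\nu)=0$ has a solution $\omega(\nu)$ near $\omega_*$, given by a smooth tame map.*

From now on we assume $E(H_0)=O(H_0^k)$. Fix $o\in M$ and coordinates $x=(t,\bar x)$ centered at $o$, with $dt>0$ on $\hat A$ and $\partial_t\in A$. Choose $c$ such that $|d\bar x|<c\,dt$ on $\hat A$ near $o$, and let
$$\Omega=\{(t,\bar x):0\le t\le1,\ |\bar x|\le c(2-t)\}.$$
The variables $t$ and $\bar x/(c(2-t))$ identify $\Omega$ with $[0,1]\times D$, where $D$ is a closed ball. Future-pointing causal vectors point strictly outward along $[0,1]\times\partial D$.

Choose the identifications of Section 4 to depend smoothly on the point near $o$. Let $\mathcal X=C^\infty(\Omega\times\mathbb B)$, graded by the $C^s$ norms $|\cdot|_s$ *of the pullback to $\Omega\times S$*. By extension across the boundary of $[0,1]\times D$ and averaging over the orthogonal group, $\mathcal X$ is a tame direct summand of the smooth functions on a closed manifold. So it is a tame space.

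The derivative $\partial_\sigma$ is tame for this grading, because
$$(\partial_\sigma\varphi)(z)=\frac12\int_0^1u^{n+1}(\Delta_z\varphi)(uz)\,du .$$
Division by $\sigma$ or by $t$, where it is possible, is given by an integral of a derivative and is tame as well. Consequently, nonlinear differential operators on $\Omega\times\mathbb B$ are smooth tame, and they remain so when followed by such divisions.

For small $x_0$ and $\varepsilon$, put $\bar H(x,p)=H_0(x_0+\varepsilon x,p)$, and use over $x$ the identification chosen over $x_0+\varepsilon x$. To $\mu=(x_0,\varepsilon,W)$, with $W\in\mathcal X$ regarded as homogeneous of degree $2-n$, we associate
$$H=\bar H+\bar H^kW,\qquad E^\varepsilon(H)=\mathrm{Ric}(H)-2\varepsilon^2\lambda H .$$
By (2.2) and Proposition 3.2, $E^\varepsilon(H)=O(\bar H^k)$. In particular $\mathrm{Ric}=O(H)$, so the operator $\mathcal M=\mathcal M_\mu$ of (3.3) is defined and Lemma 4.1 applies.

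Fix $\mu_*=(0,0,W_*)$, where $W_*$ is independent of $x$ and the associated $H$ is a Lorentz-Finsler Hamiltonian. This $H$ is independent of $x$, so $E^0(H)=0$.

**Proposition 5.1.** *For $\mu$ near $\mu_*$, the map $\mathcal M_\mu\colon t^3\mathcal X\to\mathcal X$ is bijective, and its inverse is smooth tame.*

*Proof.* *Reduction to a system.* Put $f_1=\Box w$, $f_2=Xf_1$ and $f_3=Xf_2+4B_1w$. The equation $\mathcal Mw=F$ becomes
$$Xf_1=f_2,\qquad Xf_2=f_3-4B_1w,\qquad Xf_3=2B_0w+F,\qquad w=\Box^{-1}f_1 .$$
The condition $w\in t^3\mathcal X$ is equivalent to $f=(f_1,f_2,f_3)=0$ at $t=0$.

On homogeneous functions, $X$ acts as $y^0(\partial_t+Z)$ plus a multiplication operator. Here $y^0>0$, and $Z$ is tangent to the slices $t=\text{const}$ and to $\partial\mathbb B$. By Lemma 4.1, the system lifts to $[0,1]\times D\times S$ in the form
$$(\partial_t+Z)f=\Gamma_0f+\Gamma_1w+(0,0,F/y^0),\qquad\Box w=f_1,\qquad f|_{t=0}=0. \tag{5.1}$$
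In it, $\Gamma_0$ is a matrix of functions, $\Gamma_1$ consists of operators of order at most two along $S$, and $Z$ points outward along $\partial D\times S$. All the coefficients are smooth tame functions of $\mu$. For $\mu$ near $\mu_*$, the operators $\Box$ on the fibres are close to a single one. They are therefore uniformly elliptic, and uniformly invertible on invariant functions.

*Existence and uniqueness.* The inverse $\Box^{-1}\colon\mathcal H^j(S)^{\rm inv}\to\mathcal H^{j+2}(S)^{\rm inv}$ depends smoothly on the point of $\Omega$. So $f\mapsto\Gamma_0f+\Gamma_1\Box^{-1}f_1$ is bounded on each $\mathcal H^s(D\times S)^{\rm inv}$, and depends smoothly on $t$. Backward characteristics of $\partial_t+Z$ stay in the domain until they reach $t=0$. Integrating along them turns (5.1) into a linear Volterra equation. It has a unique solution in $C([0,1];\mathcal H^s(D\times S)^{\rm inv})$ for every $s$, and (5.1) then shows that this solution is smooth.

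*Tame estimate.* Let $\partial^\alpha$ denote products of $\partial_t$, the coordinate fields of $D$ and the rotation fields of $S$. On each slice $t=\text{const}$, put
$$\|f\|_s=\sum_{|\alpha|\le s}\|\partial^\alpha f\|_{L^2(D\times S)},\qquad N_s=\sum_{|\alpha|\le s}\|\partial^\alpha w\|_{L^2(D;\mathcal H^2(S))}.$$
Choose $d$ so that the $C^{s+1}$ norms of all the coefficients are at most $C_s\langle\mu\rangle_s$, where $\langle\mu\rangle_s=1+|W|_{s+d}$. Shrink the neighborhood of $\mu_*$ so that $\langle\mu\rangle_0$ is bounded. Let $b_s=|F|_s+\langle\mu\rangle_s|F|_0$. The interpolation inequalities for $C^s$ norms give
$$\langle\mu\rangle_i\,b_{s-i}\le C_sb_s\qquad(0\le i\le s). \tag{5.2}$$
We prove by induction on $s$ that $\|f\|_s+N_s\le C_sb_s$ for all $t\in[0,1]$. Assume this at all lower orders.

First apply $\partial^\alpha$, with $|\alpha|\le s$, to $\Box w=f_1$. The commutator is bounded in $L^2$ by $C\sum_{i\ge1}\langle\mu\rangle_iN_{s-i}$, which is at most $Cb_s$ by (5.2). If $\partial^\alpha$ contains no rotation field, then $\partial^\alpha w$ is invariant and we use the invertibility of $\Box$. Otherwise we use the elliptic estimate $\|u\|_{\mathcal H^2}\le C(\|\Box u\|_{L^2}+\|u\|_{L^2})$, whose last term is now bounded by $CN_{s-1}$. In both cases,
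$$N_s\le C(\|f\|_s+b_s).$$

Next apply $\partial^\alpha$ to the transport equation. By Leibniz's rule, (5.2) and the last inequality,
$$(\partial_t+Z)\partial^\alpha f=\Psi_\alpha,\qquad\|\Psi_\alpha\|_{L^2}\le C\big(\|f\|_{|\alpha|}+b_{|\alpha|}\big). \tag{5.3}$$
At $t=0$, the derivatives of $f$ that do not involve $\partial_t$ vanish. For $|\alpha|=s-1$, equation (5.3) expresses $\partial_t\partial^\alpha f$ through derivatives of order $s$ with one $\partial_t$ fewer, up to a term bounded by $Cb_s$. By induction on the number of $t$-derivatives, $\|f\|_s\le Cb_s$ at $t=0$.

Finally, multiply (5.3) by $\partial^\alpha f$ and integrate over $D\times S$. The boundary term has the favorable sign because $Z$ points outward. Gronwall's inequality gives $\|f\|_s\le Cb_s$ on $[0,1]$, which closes the induction.

By Sobolev embedding, $(\mu,F)\mapsto\mathcal M_\mu^{-1}F$ satisfies tame estimates. It is continuous because $\mathcal M_\mu^{-1}-\mathcal M_{\tilde\mu}^{-1}=\mathcal M_\mu^{-1}(\mathcal M_{\tilde\mu}-\mathcal M_\mu)\mathcal M_{\tilde\mu}^{-1}$. Now apply (H1). ∎

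## 6. Local existence and uniqueness

We keep the coordinates of Section 5 and put $\Omega_{x_0,\varepsilon}=x_0+\varepsilon\Omega$. This truncated cone lies to the future of its base if $\varepsilon>0$, and to the past if $\varepsilon<0$.

**Proposition 6.1.** *Let $L\in\mathcal F(L_0)$ be defined near $o$, not necessarily a solution. If $x_0$ and $\varepsilon\ne0$ are small enough, then:*

1. *All Cauchy data on the base of $\Omega_{x_0,\varepsilon}$ in some $C^\infty$ neighborhood of those induced by $L$ are attained by a solution in $\mathcal F(L_0)$ on $\Omega_{x_0,\varepsilon}$. This solution depends continuously on the data.*
2. *If $L$ is a solution on $\Omega_{x_0,\varepsilon}$, it is the one that part 1 assigns to its own data.*

*Moreover, two solutions in $\mathcal F(L_0)$ defined near $o$ on the same side of $\{t=0\}$, with the same data on $\{t=0\}$, agree near $o$.*

*Proof.* Let $H_0+H_0^kW^L$ be the Hamiltonian of $L$, and let $W_*$ be the value of $W^L$ over $o$. Write the variable $W$ of Section 5 as
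$$W=W_0+tW_1+t^2\omega,$$
where $W_0$ and $W_1$ depend only on $(\bar x,\xi)$, and $\omega\in\mathcal X$. Put $\nu=(x_0,\varepsilon,W_0,W_1)$ and
$$\mathcal E(\omega,\nu)=\bar H^{-k}E^\varepsilon(H)\in\mathcal X .$$
This map is smooth tame, and it vanishes at $\omega_*=0$, $\nu_*=(0,0,W_*,0)$.

Given $F\in\mathcal X$, define
$$w=-2\mathcal M_\mu^{-1}\big((\bar H/H)^kF\big),\qquad U=H^kw,\qquad\mathcal VF=-t^{-2}\bar H^{-k}XU .$$
Since $w\in t^3\mathcal X$, we have $\mathcal VF\in\mathcal X$, and $\mathcal V$ is smooth tame by Proposition 5.1. The variation $\mathcal VF$ of $\omega$ produces the variation $-XU$ of $H$. By (3.1) and (3.3),
$$D_\omega\mathcal E\;\mathcal VF=F+\bar H^{-k}Y_U\big(\bar H^k\mathcal E\big). \tag{6.1}$$
The field $Y_U=H^kY_w+kH^{k-1}wX$ is tangent to the boundary. So the last term of (6.1) is a smooth tame expression, bilinear in $\mathcal E$ and $F$. Hence (H2) gives a solution $\omega(\nu)$ for all $\nu$ near $\nu_*$.

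As $(x_0,\varepsilon)\to0$, the function $W^L(x_0+\varepsilon x,\xi)$ tends to $W_*$ in $\mathcal X$. Its components $(\omega,\nu)$ therefore tend to $(\omega_*,\nu_*)$. Undoing the scaling with (2.2) proves part 1.

For the remaining assertions it suffices to show that, near $(\omega_*,\nu_*)$, two zeros $\omega$ and $\tilde\omega$ of $\mathcal E(\cdot,\nu)$ coincide. Indeed, the rescalings of all the solutions in question converge to $(\omega_*,\nu_*)$.

At a zero of $\mathcal E$, the operator $\mathcal V$ is also a left inverse of $D_\omega\mathcal E$. To see this, let $\eta\in\mathcal X$ and solve $-H^kXw=t^2\bar H^k\eta$ with $w|_{t=0}=0$. Then $w\in t^3\mathcal X$ and $D_\omega\mathcal E\,\eta=\bar H^{-k}\mathcal L(H^kw)$. The injectivity of $\mathcal M_\mu$ gives $\mathcal VD_\omega\mathcal E\,\eta=\eta$.

Take $\eta=\tilde\omega-\omega$. By Taylor's formula, $D_\omega\mathcal E\,\eta$ is a quadratic remainder. So on a small enough neighborhood of $(\omega_*,\nu_*)$, and for some fixed $m$,
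$$|\eta|_0\le C|\eta|_m^2\le C'|\eta|_0\,|\eta|_{2m}.$$
Once $C'|\eta|_{2m}<1$, this forces $\eta=0$. ∎

**Lemma 6.2.** *Two solutions in $\mathcal F(L_0)$ defined on opposite sides of $\{t=0\}$, with the same Cauchy data, fit together to a smooth solution.*

*Proof.* Extend their Hamiltonians $H$ and $\tilde H$ smoothly across $t=0$, within the class. Then $E(H)$ and $E(\tilde H)$ vanish to infinite order at $t=0$. Suppose that $h=\tilde H-H=O(t^j)$ for some $j\ge2$, as is the case for $j=2$. Write $h=-H^kXw$ with $w=O(t^{j+1})$.

Each term of $\mathrm{Ric}$ has two $x$-derivatives in total, so
$$E(\tilde H)-E(H)=DE(H)h+O(t^{2j-2}).$$
By (3.1) and (3.3), the coefficient of $t^{j-2}$ in this identity gives $\Box\big(\partial_t^{j+1}w|_{t=0}\big)=0$. By Lemma 4.1, $w=O(t^{j+2})$, and so $h=O(t^{j+1})$. Hence $h$ vanishes to infinite order. ∎

## 7. The Cauchy problem in a Finsler spacetime

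All metrics in $\mathcal F(L_0)$ have the same causal structure. Assume now that it is globally hyperbolic, and let $\Sigma$ be a smooth spacelike Cauchy hypersurface. We use the following standard facts about globally hyperbolic cone structures [5, 3, 16]:

- the causal relation is closed, and $\Sigma$ is acausal;
- the sets $\Delta(q)=\big(J^-(q)\cap J^+(\Sigma)\big)\cup\big(J^+(q)\cap J^-(\Sigma)\big)$ are compact;
- there is a smooth temporal function that tends to $+\infty$ along every future inextendible causal curve.

Call an open set *$\Sigma$-convex* if it contains $\Delta(q)$ whenever it contains $q$. Unions and finite intersections of such sets are $\Sigma$-convex. For any open set $\mathcal O$, the set $\mathcal O^\Sigma=\{q:\Delta(q)\subset\mathcal O\}$ is open, by the first two facts. It is $\Sigma$-convex and contains $\mathcal O\cap\Sigma$. The $\Sigma$-convex neighborhoods of $\Sigma$ are exactly the open sets having $\Sigma$ as a Cauchy hypersurface.

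**Lemma 7.1.** *Let $K\subset I^-(q)\cap J^+(\Sigma)$ be nonempty and closed in $I^-(q)$. Then there is a temporal function on $I^-(q)$ whose restriction to $K$ has a minimum.*

*Proof.* The set $I^-(q)$ is causally convex, hence globally hyperbolic. Let $\tau$ be a temporal function on it as above. A minimizing sequence $q_j\in K$ has a subsequence converging to some $q_0\in\Delta(q)$.

Suppose that $q_0\notin I^-(q)$. A timelike curve ending at $q_0$ lies in $I^-(q)$, apart from its endpoint, and is future inextendible there. So it contains a point $q'$ with $\tau(q')>\inf_K\tau$. But $q_j\in I^+(q')$ for large $j$, a contradiction. Thus $q_0\in K$. ∎

**Lemma 7.2.** *Two solutions in $\mathcal F(L_0)$ on a $\Sigma$-convex set $\mathcal O$, with the same data on $\Sigma\cap\mathcal O$, coincide.*

*Proof.* Suppose that they differ over $q\in I^+(\Sigma)$; the past case is symmetric. Let $K$ be the closure in $I^-(q)$ of the set of points of $I^-(q)\cap J^+(\Sigma)$ over which they differ. It is nonempty by continuity. Let $q_0\in K$ minimize the function $\tau$ of Lemma 7.1.

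The uniqueness statement in Proposition 6.1 shows that $q_0\notin\Sigma$. Near $q_0$, the solutions then agree on $\{\tau<\tau(q_0)\}$, so they have the same data on $\{\tau=\tau(q_0)\}$. By the same uniqueness statement they agree on a neighborhood of $q_0$, which contradicts $q_0\in K$. ∎

We can now prove the main result.

**Theorem 7.3.** *Let $(M,L_0)$ be a globally hyperbolic Finsler spacetime of dimension $n=2k\ge4$, with a smooth spacelike Cauchy hypersurface $\Sigma$, and let $\lambda\in\mathbb R$. Suppose that*
$$\mathrm{Ric}(L_0)-\lambda L_0=O(L_0^k). \tag{7.1}$$
*Then the following hold for all Cauchy data on $\Sigma$.*

**(a)** *There are a $\Sigma$-convex neighborhood $M'$ of $\Sigma$ and a metric $L\in\mathcal F(L_0)$ on $M'$ that attains the data and satisfies $\mathrm{Ric}=\lambda L$. Every solution in $\mathcal F(L_0)$ on a $\Sigma$-convex set $\mathcal O$ that attains the data on $\Sigma\cap\mathcal O$ is a restriction of $L$. We call $(M',L)$ the maximal development.*

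**(b)** *If two sets of data agree outside a compact set $K\subset\Sigma$, their maximal developments agree outside $J^+(K)\cup J^-(K)$.*

**(c)** *If a sequence of data converges to the given data in $C^\infty_{\rm loc}$, then its maximal developments $(M'_j,L_j)$ eventually contain each compact subset of $M'$, and $L_j\to L$ in $C^\infty_{\rm loc}$, up to the lightcone.*

*Conversely, (7.1) holds on every open set on which $\mathcal F(L_0)$ contains a solution.*

*Proof.* The converse is Proposition 3.2, together with Lemma 2.3.

(a) Let $o\in\Sigma$, and choose the coordinates of Section 5 with $\Sigma=\{t=0\}$. Apply Proposition 6.1 on $\Omega_{0,\varepsilon}$ and on $\Omega_{0,-\varepsilon}$, and glue by Lemma 6.2. This gives a solution on a neighborhood $\mathcal O$ of $o$, and so on the $\Sigma$-convex neighborhood $\mathcal O^\Sigma$. Let $M'$ be the union of all $\Sigma$-convex sets that carry a solution with the given data. By Lemma 7.2, these solutions define a single one on $M'$.

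(b) The set $M'\setminus(J^+(K)\cup J^-(K))$ is $\Sigma$-convex and meets $\Sigma$ only where the data agree. Apply (a).

(c) Let $\mathcal G\subset M'$ be the open set of points having a neighborhood on which $L_j$ is defined for large $j$ and converges to $L$. By the construction in (a) and the continuity in Proposition 6.1, $\Sigma\subset\mathcal G$.

Let $q\in M'\cap I^+(\Sigma)$, and suppose that $K=(I^-(q)\cap J^+(\Sigma))\setminus\mathcal G$ is nonempty. Take $\tau$ and a minimum point $q_0\in K$ as in Lemma 7.1; then $q_0\notin\Sigma$. Use coordinates centered at $q_0$ with $t=\tau-\tau(q_0)$. Apply Proposition 6.1 to $L$, with $\varepsilon>0$ small and $x_0=(-\varepsilon/2,0)$. The point $q_0$ then lies in the interior of $\Omega_{x_0,\varepsilon}$.

The base of $\Omega_{x_0,\varepsilon}$ and the set $\Delta(q_0)\cap\{t\le-\varepsilon/2\}$ are compact subsets of $\mathcal G$. Choose a neighborhood $\mathcal O_1$ of their union with compact closure in $\mathcal G\cap I^-(q)$. For large $j$, the data of $L_j$ on the base yield solutions on $\Omega_{x_0,\varepsilon}$, and these converge to $L$. By Lemma 6.2 they fit together with $L_j$ to give solutions on
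$$\mathcal O=\operatorname{int}\Big(\big(\mathcal O_1\cap\{t\le-\varepsilon/2\}\big)\cup\Omega_{x_0,\varepsilon}\Big).$$
By the choice of $c$, past-directed causal curves from $q_0$ leave $\Omega_{x_0,\varepsilon}$ through the interior of its base. So $\Delta(q_0)\subset\mathcal O$, that is, $q_0\in\mathcal O^\Sigma$. By (a), the glued solutions agree with $L_j$ on $\mathcal O^\Sigma$, which does not depend on $j$. Hence $q_0\in\mathcal G$, a contradiction.

Thus $K$ is empty for every such $q$. The past is treated in the same way, and $\mathcal G=M'$. ∎

Condition (7.1) holds whenever $L_0$ is itself a solution, for instance a Lorentzian Einstein metric or any Lorentz-Minkowski norm with $\lambda=0$. When the jet along the lightcone is Lorentzian, it can be evolved from data too.

**Corollary 7.4.** *Let $(\Sigma,\gamma,\mathsf K)$ satisfy the constraint equations for the Lorentzian equation $\mathrm{Ric}(G)=\lambda G$. Let $W_0$ and $W_1$ be smooth functions of degree $2-n$ on the closed future cones of $G_0=dt^2-\gamma$ in $\mathbb R\oplus T\Sigma$, with $G_0+G_0^kW_0$ fibrewise Lorentz-Finsler. Consider the globally hyperbolic solutions of (1.1) of the form*
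$$L=G+G^kW,\qquad G\ \text{Lorentzian},$$
*with Cauchy hypersurface $\Sigma$, in which $G$ induces $(\gamma,\mathsf K)$, and $W$ and its covariant normal derivative restrict to $W_0$ and $W_1$. Among them there is one, unique up to isometry, that contains all the others.*

*Proof.* A quadratic form that vanishes to second order on the lightcone is zero. So $L$ determines $G$, and by Proposition 3.2, if $L$ is a solution then $\mathrm{Ric}(G)=\lambda G$. Each spacetime in question therefore embeds, as a $\Sigma$-convex set, in the maximal Lorentzian development [4] of $(\Sigma,\gamma,\mathsf K)$. Apply Theorem 7.3 to that development. ∎

Our first application shows that the Berwald hypothesis cannot be removed from the Birkhoff theorem of [23].

**Corollary 7.5.** *Let $(M,G)$ be the Kruskal spacetime, $\Sigma$ its time-symmetric slice and $N$ the future unit normal. Let $\chi\not\equiv0$ be a smooth, spherically symmetric function on $\Sigma$ with compact support. The maximal Ricci-flat development $(M',L)$ of the data $W_0=0$, $W_1=\chi\,G(N,\cdot)^{-2}$ has the following properties.*

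1. *It is spherically symmetric, and equals Schwarzschild outside $J^+(\operatorname{supp}\chi)\cup J^-(\operatorname{supp}\chi)$.*
2. *It is not Berwald, and no Killing field is transverse to $\Sigma$ at a point where $\chi\ne0$.*
3. *It contains any prescribed compact subset of $M$, once $\chi$ is multiplied by a small enough constant.*
4. *It satisfies the hypotheses of the Finslerian Penrose theorem [1, Theorem 7.6].*

*Proof.* Parts 1 and 3 follow from Theorem 7.3.

For part 2, recall that $L$ determines $G$. If $L$ were Berwald, the parallel transport of its affine connection would preserve $L$, and hence $G$. This connection would be the Levi-Civita connection of $G$, and $W$ would be parallel, contrary to $W_1\ne0$. Likewise, a Killing field of $L$ preserves $W$. Since $W$ vanishes over $\Sigma$, its derivative along such a field is $W_1$ times the normal component of the field. That component therefore vanishes where $\chi\neq0$.

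For part 4, note that $L$ and $G$ have the same lightlike geodesics. For lightlike $v$, their fundamental tensors agree on $v^\perp$. So they have the same null expansions and the same trapped surfaces. The set $M'$ is globally hyperbolic, with the noncompact Cauchy hypersurface $\Sigma$. It contains the achronal trapped spheres just to the future of the bifurcation sphere, and $\mathrm{Ric}=0$ on it. ∎

A conformally flat vacuum metric in general relativity is flat. In the Finslerian setting, flat lightcones do not prevent singularities.

**Corollary 7.6.** *Let $L_0$ be the flat Lorentzian metric on $\mathbb R\times\mathbb T^{n-1}$. Take data on $\{t=0\}$ with $W_0=0$ and with $W_1\not\equiv0$ independent of $\bar x$. Their maximal Ricci-flat development has an incomplete timelike geodesic, however small $W_1$ is.*

*Proof.* By uniqueness the development is invariant under spatial translations, so the spatial momentum is conserved. The unit timelike geodesics with a given spatial momentum form a congruence. It is hypersurface orthogonal, because its momentum is a closed 1-form. The fields $\partial_{x^1},\dots,\partial_{x^{n-1}}$ are Jacobi fields of the congruence, and their projections orthogonal to $y$ span the volume
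$$\mathrm v=|\det g|^{1/2}\,y^0>0 .$$
At $t=0$ we have $H=H_0$. Put $h=\partial_tH$, so that $Xp_0=-h$. The expansion at $t=0$ is
$$\vartheta=X\log\mathrm v=-\tfrac12p_0\Box h+h_{p_0}-h/p_0=-\tfrac12p_0^2\,\Box(h/p_0).$$
The function $h/p_0$ has degree 1, is $O(H^k)$, and is not identically zero. By (3.2) and Lemma 4.1, $\vartheta\neq0$ for some timelike $p$.

The Raychaudhuri equation [15] gives $\vartheta'\le-\vartheta^2/(n-1)$. On a complete geodesic, $\vartheta$ would then blow up at a finite proper time in the future or in the past. This is impossible, because $\mathrm v$ is smooth and positive. ∎

## 8. Concluding Remarks

We have shown that the Finslerian Einstein equation has two layers. The $(k-1)$-jet of the metric along the lightcone obeys the closed equation (7.1), which for Lorentzian jets is Einstein's equation. The rest of the metric does not affect the lightlike geodesics, and it evolves from free data by a well-posed Cauchy problem. Every globally hyperbolic solution in even dimension $n\ge4$ that is smooth up to the lightcone therefore belongs to an infinite-dimensional family of solutions, defined near any spacelike Cauchy hypersurface.

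Several questions are not settled here. We have not solved a Cauchy problem for (7.1) itself when the jet is not Lorentzian; in that case Theorem 7.3 takes the jet as given, and uniqueness is proved among the metrics that share it. In odd dimensions the exponent $n/2$ is not an integer, and a different regularity class is needed. We make no claim about the equation of [19, 11], whose Landsberg terms change the linearization. Finally, Theorem 7.3(c) controls small data on every compact region of Minkowski spacetime, but we do not know whether small, compactly supported data have geodesically complete developments.
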